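\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\P{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\E{\mathbb E}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\I{\mathbf 1}
\newcommand\cP{\mathcal P}
\newcommand\cG{\mathcal G}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Lip{Lip}
\DeclareMathOperator\sgn{sgn}

\title{Exact Scales of Ewens Universality\\ for Measures on Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhao proved that functionals of partitions which are insensitive to the first few Feller variables have the same limit under all asymptotically Ewens measures. These are the functionals whose Lipschitz constant on Young diagrams tends to zero. We strengthen this theorem in three ways. (1) For a wider class of measures, which need only resemble the Ewens measure on average, we give a necessary and sufficient condition for universality at each rate of decay of the Lipschitz constant. (2) Among all measures with product weights, we determine exactly those for which Zhao's conclusion holds, with no regularity assumption. They are also exactly those which satisfy the total variation theorem of Arratia, Barbour and Tavar\'e. (3) We find the sharp scale of universality for permutations with cycle lengths in a periodic set, the squarefree numbers or a random set. It is $\log n$, $(\log n)^{7/6}$ and $(\log n)^{3/2}$ respectively.
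\end{abstract}

\section{Introduction}
Write $\cP_n$ for the set of partitions $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ of size $|\lambda|=n$, and $\alpha_i$ for the number of parts equal to $i$. Given weights $w_i(\ell)\ge0$ with $w_i(0)=1$, let
\begin{equation}
\Q_n(\lambda)=\frac1{h_n}\prod_{i=1}^nw_i(\alpha_i),\qquad\lambda\in\cP_n,
\end{equation}
where $h_n$ is the normalising constant. Statements about $\Q_n$ refer to those $n$ with $h_n>0$. We call such a sequence a \textit{structure}. Every sequence of measures that satisfies the conditioning relation of \citet{ABT2000}, and in which no part size is compulsory, is of this form. The weights $w_i(\ell)=(\theta_i/i)^\ell/\ell!$ give \textit{permutations with cycle weights} $\theta_i$, and constant cycle weights give the \citet{ewens} measure $\P^\theta_n$. The parameter $\theta>0$ is fixed throughout.

In the Feller coupling, $\P^\theta_n$ is the law of the spacings between successive 1s in $(\xi_1,\ldots,\xi_n,1)$, where the $\xi_i$ are independent Bernoulli variables with means $\theta/(\theta+i-1)$. \citet{zhao} considered functionals $X_n$ from $\cP_n$ to a normed space such that, for every fixed $k$,
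\begin{equation}\label{eq:zhao}
\lim_{n\to\infty}\ \max_{\xi_1=1,\,\xi_2,\ldots,\xi_n}\big\|X_n(\xi_1,\ldots,\xi_n)-X_n(1,\ldots,1,\xi_{k+1},\ldots,\xi_n)\big\|=0.
\end{equation}
Say that \textit{Zhao's conclusion} holds for a sequence of measures $\P_n$ if every such $X_n$ that has a limit law under $\P^\theta_n$ has the same limit law under $\P_n$. His main theorem is that it holds when $\P_n$ is asymptotically Ewens (see Section \ref{sec:measures}).

Let $d(\lambda,\mu)=\sum_j|\lambda_j-\mu_j|$ be the number of boxes in which two Young diagrams differ. Condition \eqref{eq:zhao} says exactly that the Lipschitz constant $\Lip X_n$ with respect to $d$ tends to zero (Proposition \ref{prop:zhao}). We grade functionals by the rate at which it does so. A \textit{scale} is a sequence $r_n\to\infty$ with $1\le r_n\le n$. We call $\P_n$ \textit{universal at scale} $r_n$ if $D_n(r_n)\to0$, where
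\begin{equation}
D_n(r)=\max\big\{|\E_nF-\E^\theta_nF|\ :\ F:\cP_n\to[0,1],\ \Lip F\le1/r\big\}.
\end{equation}
In that case every functional with $\Lip X_n=O(1/r_n)$ inherits its Ewens limit law. The functional in the Poisson--Dirichlet limit has Lipschitz constant $1/n$, and those in the functional central limit theorem and the Erd\H os--Tur\'an law have Lipschitz constant $O(1/\sqrt{\log n})$. Zhao's conclusion is equivalent to universality at every scale.

By Kantorovich--Rubinstein duality, $D_n(r)$ is the minimum of $\E\min(1,d/r)$ over couplings of $\P_n$ and $\P^\theta_n$. Thus universality at scale $r_n$ means that the two diagrams can be coupled to differ in $o(r_n)$ boxes with high probability.

We now describe the measures in our main theorem. For a structure, put
\begin{equation}
\theta_k=kw_k(1),\qquad u_k=k\sum_{i\ell=k,\ \ell\ge2}w_i(\ell),\qquad\Theta_k=\theta_k+u_k,\qquad V_k=\exp\sum_{i\le k}\frac{\theta_i}i.
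\end{equation}
We call the structure \textit{regular} when
\begin{gather}
\frac1n\sum_{k\le n}\theta_k\to\theta,\qquad\sum_k\Big(\frac{u_k}k+\frac{\theta_k^2}{k^2}\Big)<\infty,\tag{R1}\label{R1}\\
\lim_{A\to\infty}\limsup_{n\to\infty}\sum_{k=0}^{n-1}\frac{V_k}{(k+1)V_n}\,\Theta_{n-k}\I\{\Theta_{n-k}>A\}=0.\tag{R2}\label{R2}
\end{gather}
Condition \eqref{R2} is automatic when $\Theta_k$ is bounded. In particular, all bounded cycle weights with Ces\`aro mean $\theta$ are regular. No lower bound or aperiodicity is required.

A sequence of probability measures $\P_n$ is a \textit{local perturbation} of $\Q_n$ if for every $\eps>0$ there are $m\in\N$ and functions $\eta_n:\Z_{\ge0}^m\to[0,m]$ with
\begin{equation}\label{eq:local}
\limsup_{n\to\infty}\sum_{\lambda\in\cP_n}\big|\P_n(\lambda)-\eta_n(\alpha_1,\ldots,\alpha_m)\Q_n(\lambda)\big|\le\eps.
\end{equation}
Finally, let $\cG_n(r)$ be the set of $g:\{0,\ldots,n\}\to[-1,1]$ with $g(0)=0$, $\Lip g\le1/r$ and $\sum_{i=1}^ng(i)^2/i\le1$, and define the \textit{discrepancy}
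\begin{equation}
\Delta_n(r)=\max_{g\in\cG_n(r)}\ \sum_{i=1}^n\frac{\theta_i-\theta}i\,g(i).
\end{equation}

\begin{theorem}\label{thm:main}
Let $\P_n$ be a local perturbation of a regular structure, and let $r_n$ be any scale. Then $\P_n$ is universal at scale $r_n$ if and only if $\Delta_n(r_n)\to0$.
\end{theorem}

Asymptotically Ewens measures are local perturbations of the Ewens measure, whose discrepancy vanishes identically. So Zhao's theorem is contained in the case $\theta_i\equiv\theta$. For Zhao's conclusion itself, we can also dispense with the regularity assumption. Note that \textit{tilting} the weights, that is, replacing $w_i(\ell)$ by $x^{i\ell}w_i(\ell)$ for some $x>0$, does not change $\Q_n$.

\begin{theorem}\label{thm:all}
For an arbitrary structure with $h_n>0$ for all large $n$, the following are equivalent.
\begin{enumerate}
\item[(a)] Zhao's conclusion holds for $\Q_n$.
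\item[(b)] For every $b_n\to\infty$, the total variation distance between the laws of $(\alpha_i)_{i>b_n}$ under $\Q_n$ and $\P^\theta_n$ tends to zero.
\item[(c)] $\Q_n$ is a local perturbation of $\P^\theta_n$.
\item[(d)] After a suitable tilt, the weights satisfy \eqref{R2} and
\begin{equation}\tag{K}\label{K}
\sum_k\frac{(\sqrt{\theta_k}-\sqrt\theta)^2+u_k}k<\infty.
\end{equation}
\end{enumerate}
When $\theta>1$, condition \eqref{K} implies \eqref{R2}.
\end{theorem}

Two families of examples show how the discrepancy yields sharp thresholds.

\begin{corollary}[Slowly converging weights]\label{cor:slow}
Permutations with cycle weights $\theta_i=\theta+(\log(i+1))^{-\gamma}$, $\gamma>0$, are universal at every scale if $\gamma>\frac12$. If $\gamma=\frac12$, they are universal at scale $r_n$ exactly when $r_n=n^{1-o(1)}$, and if $\gamma<\frac12$, exactly when $\log(n/r_n)=o((\log n)^{2\gamma})$.
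\end{corollary}
\begin{proof}
Put $e_i=\theta_i-\theta$ and $\Sigma=\sum_{r<i\le n}e_i^2/i$. Since $|g(i)|\le i/r$ on $\cG_n(r)$, Cauchy--Schwarz gives $\Delta_n(r)\le r^{-1}\sum_{i\le r}e_i+\sqrt\Sigma$. Conversely, $g(i)=e_i\min(1,i/r)$ is bounded, has Lipschitz constant $O(1/r)$, and satisfies $\sum e_ig(i)/i\ge\sum g(i)^2/i\ge\Sigma$. Rescaling $g$ gives $\Delta_n(r)\ge c\min(\Sigma,\sqrt\Sigma)$. So universality is equivalent to $\int_{\log r_n}^{\log n}y^{-2\gamma}\,dy\to0$.
\end{proof}

\begin{corollary}[Restricted permutations]\label{cor:restricted}
Let $S\subset\N$ have density $\theta\in(0,1)$, and consider a uniformly random permutation with all cycle lengths in $S$. In each of the following cases it is universal at scale $r_n$ if and only if $r_n/(\log n)^\kappa\to\infty$.
\begin{enumerate}
\item $S$ is periodic, and $\kappa=1$.
\item $S$ is the set of squarefree numbers, and $\kappa=7/6$.
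\item $S$ is almost any realisation of the random set containing each integer independently with probability $\theta$, and $\kappa=3/2$.
\end{enumerate}
\end{corollary}

Section \ref{sec:background} reviews earlier work. Theorem \ref{thm:main}, Theorem \ref{thm:all} and Corollary \ref{cor:restricted} are proved in Sections \ref{sec:main}, \ref{sec:all} and \ref{sec:restricted} respectively.

\section{Background}\label{sec:background}
\subsection{Measures on Partitions}\label{sec:measures}
In the \textit{uniform logarithmic structures} of \citet{ABT2000}, $\theta_k\to\theta$, the $u_k$ are bounded, and $\sum_k(|\theta_k-\theta|+u_k)/k<\infty$. These structures are regular and satisfy \eqref{K}. In Corollary \ref{cor:slow} they correspond to $\gamma>1$.

\citet{zhao} allowed the small parts to be dependent. In the Feller coupling, let $\eta_{n,n}$ be a multiple of the density $d\P_n/d\P^\theta_n$, and let $\eta_{n,m}$ be the corresponding weight of the partition formed by the parts of size at most $m$. He calls $\P_n$ \textit{asymptotically Ewens} if $\lim_n\eta_{n,n}$ and $\lim_m\lim_n\eta_{n,m}$ exist in $L^1$ and have a common value $\eta_\infty$ of positive mean. Then \eqref{eq:local} holds with $\Q_n=\P^\theta_n$, $\eta_n=\min(m,\eta_{n,m}/\E\eta_\infty)$ and $m$ large. He asked for an extension to the restricted permutations of \citet{lugo}, such as those with all cycles odd or all cycles even. By Corollary \ref{cor:restricted}, his conclusion fails for these, and it is restored exactly when the functionals are required to have Lipschitz constant $o(1/\log n)$.

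\subsection{Individual Limit Theorems}
Particular limit laws are known well beyond Zhao's class, and they are not the point of this paper. The book of \citet{ABTbook} treats logarithmic structures under a range of hypotheses. \citet{ercolani} prove the Poisson--Dirichlet limit for cycle weights $\theta_i\to\theta$. Restricted cycle lengths are studied by \citet{yakymiv} and \citet{lugo}, and small components under weights bounded above and below by \citet{manstavicius}. \citet{BN} prove local Dickman approximation, and limit laws for the largest and the small components, when the $\theta_i$ converge on average and satisfy an aperiodicity condition. From them we take the idea that the sum $T_n$ below is smooth enough to average out oscillations in the weights.

\subsection{Universality}
The closest earlier results are Zhao's theorem and the theorem of \citet{ABT2000} that uniform logarithmic structures satisfy Theorem \ref{thm:all}(b), for which \citet{ABTbook} give rates. Both provide sufficient conditions only. Couplings in the distance $d$ were studied by \citet{ABT2006}, who compare a random permutation with its continuum limit.

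Several of our tools are standard. The size-biasing identity \eqref{eq:identity} is a form of the recursion used throughout \citet{ABTbook}. The two Poisson identities in Lemma \ref{lem:poisson} can be found in \citet{LP}, and other transport bounds for Poisson processes in \citet{DJS}. Condition \eqref{K} is the condition of \citet{kakutani} for the unconditioned counts. Our proof that it is necessary adapts the equivalence of ensembles for canonical Gibbs measures \citep{georgii}, and uses a tail triviality argument in the style of \citet{mineka}. We use freely that under $\P^\theta_n$ the $\alpha_i$ converge to independent Poisson variables with means $\theta/i$, that $\E^\theta_n\alpha_i=O(1/i)$ for $i\le n/2$, and that $\lambda/n$ converges to the Poisson--Dirichlet law \citep{ABTbook}.

\section{Proof of Main Theorem}\label{sec:main}
We first replace $\P_n$ by a partition with independent counts, completed by one extra part. We then compare two such partitions by interpolating their intensities.

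Write $\lambda\cup\mu$ for the partition with the parts of both $\lambda$ and $\mu$. Column lengths add under this operation, so on partitions of arbitrary sizes
\[
d(\lambda\cup\lambda',\mu\cup\mu')\le d(\lambda,\mu)+d(\lambda',\mu').
\]

\subsection{Lipschitz Functionals}
\begin{proposition}\label{prop:zhao}
Condition \eqref{eq:zhao} holds if and only if $\Lip X_n\to0$. For any measures $\P_n$, the following are equivalent: (i) Zhao's conclusion holds; (ii) $\P_n$ is universal at every scale; (iii) for every $\eps>0$ there is $M$ such that, for all $n$, $\P_n$ and $\P^\theta_n$ have a coupling with $\P[d>M]\le\eps$.
\end{proposition}
\begin{proof}
Call it a \textit{move} to replace a part $i\ge2$ by parts $i-1$ and $1$. Overwriting $\xi_1,\ldots,\xi_k$ by 1s takes at most $k$ moves, so the maximum in \eqref{eq:zhao} is at most $2k\Lip X_n$. Any part can be listed first, so for $k=2$ this maximum bounds the effect of every move. Given $\lambda,\mu\in\cP_n$, each can be turned into the intersection of their diagrams, padded with 1s, by at most $d(\lambda,\mu)/2$ moves. Hence $\Lip X_n$ is at most the maximum for $k=2$.

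Clearly (iii) implies (ii). Composing $X_n$ with bounded Lipschitz test functions shows that (ii) implies (i).

Suppose (iii) fails. An optimal coupling has $\P[d>r]\le D_n(r)\le2n/r$. So along some subsequence there are $F_n:\cP_n\to[0,1]$ with $\Lip F_n\to0$ and $|\E_nF_n-\E^\theta_nF_n|$ bounded below, and we may assume that their Ewens laws converge. The Ewens limit $L$ of $\lambda_1/n$ has no atoms, so this limit law is that of $\varphi(L)$ for some Borel $\varphi$. Choose Lipschitz $\varphi_k:[0,1]\to[0,1]$ with $\varphi_k(L)\to\varphi(L)$ in probability. Off the subsequence, put $F_n=\varphi_{k(n)}(\lambda_1/n)$ with $k(n)\to\infty$ sufficiently slowly. The resulting sequence contradicts (i).
\end{proof}

\subsection{Independent Counts}
Assume \eqref{R1}, and put $W_i=\sum_\ell w_i(\ell)$ and $\Pi_n=\prod_{i\le n}W_i$. Then $W_i-1-\theta_i/i$ is summable, so $W_i\to1$ and $\Pi_n/V_n$ has a positive finite limit. By partial summation, $V_n$ is regularly varying with index $\theta$. The terms $n\le k<2n$ of \eqref{R2}, taken at $2n$, therefore show that a regular structure satisfies
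\begin{equation}\label{eq:UI}
\lim_{A\to\infty}\limsup_{n\to\infty}\frac1n\sum_{i\le n}\theta_i\I\{\theta_i>A\}=0.
\end{equation}

Let $Y_i$ be independent with $\P[Y_i=\ell]=w_i(\ell)/W_i$. Let $Y$ be the partition with counts $Y_1,\ldots,Y_n$, and put
\[
T_n=\sum_{i\le n}iY_i,\qquad J=n-T_n,\qquad\hat Y=Y\cup(J)\in\cP_n\quad\text{when }J>0.
\]
Then $\Q_n$ is the law of $Y$ given $T_n=n$, and $\P[T_n=k]=h_k/\Pi_n$ for $k\le n$. We set $\theta_j=u_j=\Theta_j=0$ for $j\le0$.

By \eqref{R1}, the $Y_i$ can be coupled with independent Poisson variables $Y_i^*$ of means $\theta_i/i$ so that $\sum_i\P[Y_i\ne Y_i^*]<\infty$. Thus $d(Y,Y^*)$ is almost surely bounded in $n$. Also, for $z\ge0$,
\[
-\log\E e^{-z|Y^*|/n}=\sum_{i\le n}\frac{\theta_i}i(1-e^{-zi/n})\longrightarrow\theta\int_0^1\frac{1-e^{-zx}}x\,dx.
\]
So $T_n/n$ converges to the generalised Dickman law, which has a density and gives positive mass $a=a(\theta)$ to $[0,1]$ \citep[Chapter 4]{ABTbook}. In particular $T_n/n$ is tight, and
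\begin{equation}\label{eq:dickman}
\P[J>0]\to a,\qquad\lim_{\delta\to0}\limsup_{n\to\infty}\P\big[|J|\le\delta n\big]=0.
\end{equation}

\begin{lemma}\label{lem:spread}
Assume \eqref{R1} and \eqref{eq:UI}. If $0\le s=o(n)$ and $B_n\subset\Z$ has $o(n)$ elements, then $\P[T_n-T_s\in B_n]\to0$. Also $\P[J>0,\,Y_J>0]\to0$.
\end{lemma}
\begin{proof}
The probability that no $i\in(\delta n,n]$ has $Y_i=1$ tends to $\delta^\theta$. Moreover
\begin{align*}
\sum_{\delta n<i\le n}\P[Y_i=1,\,T_n-T_s\in B_n]
&\le\sum_{\delta n<i\le n}\frac{\theta_i}i\P[T_n-T_s+i\in B_n]\\
&\le\frac1{\delta n}\Big(A|B_n|+\sum_{i\le n}\theta_i\I\{\theta_i>A\}\Big).
\end{align*}
Let $n\to\infty$, then $A\to\infty$, then $\delta\to0$. The second claim follows from \eqref{eq:dickman}, from $\sum_i\P[Y_i\ge2]<\infty$, and from
\[
\sum_{\delta n<i\le n}\P[Y_i=1,\,J=i]\le\sum_{i>\delta n}\frac{\theta_i}i\P[J=2i]\le\sup_{i>\delta n}\frac{\theta_i}i\to0.\qedhere
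\]
\end{proof}

Removing all parts of one size gives, for any function $\Phi$, the identity
\begin{equation}\label{eq:identity}
\E\Big[\sum_{i\le n}iY_i\Phi(Y,i);\,T_n=n\Big]=\sum_{i,\ell\ge1}i\ell\,w_i(\ell)\,\E\big[\Phi(Y\cup(i^\ell),i);\,J=i\ell,\ Y_i=0\big].
\end{equation}

\begin{lemma}\label{lem:remove}
For a regular structure, the variables $\theta_J$ are uniformly integrable in $n$. Uniformly over $|\Phi|\le1$, both sides of \eqref{eq:identity} equal $\E[\theta_J\Phi(\hat Y,J)]+o(1)$.
\end{lemma}
\begin{proof}
Taking $\Phi=1$ gives $nh_n\le\sum_{k<n}\Theta_{n-k}h_k$. Let $M_n=\max_{k<n}(k+1)h_k/V_k$, and choose $A$ so that the sum in \eqref{R2} is eventually at most $\frac14$. Since $\sum_{k<n}h_k\le\Pi_n\le CV_n$, we get $nh_n\le(AC+M_n/4)V_n$. Hence $M_{n+1}\le\max(M_n,4AC)$ for large $n$, and
\[
\P[T_n=k]=O\Big(\frac{V_k}{(k+1)V_n}\Big),\qquad0\le k\le n.
\]
By \eqref{R2}, the $\Theta_J$ are uniformly integrable.

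Kronecker's lemma gives $\sum_{k\le n}u_k=o(n)$. So $u_J\to0$ in probability by Lemma \ref{lem:spread}, and hence in mean. This disposes of the terms $\ell\ge2$. In the terms $\ell=1$, Lemma \ref{lem:spread} lets us drop the restriction $Y_i=0$.
\end{proof}

\subsection{Removing the Conditioning}
We will average the factor $\theta_J$ over the small parts. The next lemma shows that a fixed period is the only obstruction. For real $x$, let $\|x\|$ be the distance to $\Z$, and put $\Sigma_s(\beta)=\sum_{i\le s}\theta_i\|i\beta\|^2/i$.

\begin{lemma}\label{lem:period}
For a regular structure there is $q\in\N$ such that $\sum_{q\nmid i}\theta_i/i<\infty$, and $\Sigma_s(\beta)\to\infty$ along any sequence of pairs $(s,\beta)$ with $s\|q\beta\|\to\infty$.
\end{lemma}
\begin{proof}
By \eqref{R1} and \eqref{eq:UI}, there are $A,N_0\ge1$ such that $\sum_{N<i\le2N}\theta_i\I\{\theta_i\le A\}\ge\theta N/2$ for all $N\ge N_0$. Put $\eps=\min(1/4,\theta/(36A))$. If $0<|\beta|\le\eps$ and $N\ge N_0/|\beta|$, the number of $i\in(N,2N]$ with $\|i\beta\|<\eps$ is at most $(N|\beta|+2)(2\eps/|\beta|+1)\le9\eps N$. The block $(N,2N]$ therefore contributes at least $\eps^2\theta/8$ to $\Sigma_\infty(\beta)$. Summing over dyadic blocks,
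\begin{equation}\label{eq:major}
\Sigma_s(\beta)\ge c\log(s|\beta|)-C,\qquad0<|\beta|\le\eps.
\end{equation}
By Minkowski's inequality, $\sqrt{\Sigma_s}$ is subadditive in $\beta$. So $\{\beta:\Sigma_\infty(\beta)<\infty\}$ is a subgroup of $\R$ containing $\Z$. It is discrete by \eqref{eq:major}, hence equal to $q^{-1}\Z$ for some $q$. Finiteness of $\Sigma_\infty(1/q)$ gives the first claim.

Within distance $\eps$ of $q^{-1}\Z$, the second claim follows from \eqref{eq:major} and subadditivity. The points at distance at least $\eps$ form a compact set modulo $1$. On it the continuous functions $\Sigma_s$ increase to infinity, and they do so uniformly by Dini's theorem.
\end{proof}

In particular, $R=\sum_{q\nmid i}iY_i$ is almost surely finite. For a function $\eta$ of $(Y_1,\ldots,Y_m)$, put $\rho_n(\eta)=q\E[\eta;\,R\equiv n\bmod q]$. Define also
\[
\Gamma_n(r)=\max\Big\{\frac1n\sum_{i\le n}(\theta_i-\theta)f(i)\ :\ |f|\le1,\ \Lip f\le1/r\Big\}.
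\]
Taking $g(i)=if(i)/(2n)$ shows that $\Gamma_n(r)\le2\Delta_n(r)$ for $r\le n$. Partial summation and \eqref{R1} give $\Gamma_n(n)\to0$.

\begin{proposition}\label{prop:decondition}
Consider a regular structure, and a sequence of integers $n$ along which $\Gamma_n(r_n)\to0$. Here $h_n=0$ is allowed. Fix $m$. Uniformly over $\eta=\eta(Y_1,\ldots,Y_m)\in[0,1]$ and $F:\cP_n\to[0,1]$ with $\Lip F\le1/r_n$,
\begin{equation}\label{eq:decondition}
n\E[\eta F(Y);\,T_n=n]=\theta\rho_n(\eta)\,\E[F(\hat Y);\,J>0]+o(1).
\end{equation}
\end{proposition}
\begin{proof}
We let $\eta$ and $F$ depend arbitrarily on $n$. Write $r=r_n$, $t=\lfloor r\sqrt{\Gamma_n(r)}\rfloor+1$ and $s=\lceil\sqrt{rt}\,\rceil$. Then $t=o(s)$, $s=o(r)$ and $r\Gamma_n(r)=o(t)$. Define functions on $\Z$ by
\[
\phi(j)=\big(\theta_j-q\theta\I\{q\mid j\}\big)\I\{1\le j\le n\},\qquad\sigma(j)=\E[\eta;\,T_s=j].
\]
Let $K$ and $U$ be the uniform distributions on $\{0,q,\ldots,(t-1)q\}$ and $\{0,1,\ldots,q-1\}$.

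\medskip\noindent\textbf{Step 1: $\|\phi*K\|_1=o(n)$.} Let $e(j)=(\theta_j-\theta)\I\{1\le j\le n\}$. Then $\|e*K*U\|_1=\sum_je(j)f(j)$, where $f(j)$ is the average of $\sgn(e*K*U)$ over $[j,j+qt)$. As $|f|\le1$ and $\Lip f\le2/t$, this is at most $2nr\Gamma_n(r)/t=o(n)$. Also $\|(\phi-e)*U\|_1=O(1)$, so $\|\phi*K*U\|_1=o(n)$. The part of $\phi$ off $q\Z$ has norm $o(n)$ by Lemma \ref{lem:period} and Kronecker's lemma. Convolution with $U$ preserves the $\ell^1$ norm of functions supported on $q\Z$, and the claim follows.

\medskip\noindent\textbf{Step 2: $\|\phi*\sigma\|_1=o(n)$.} We have
\[
|\E e^{2\pi\mathrm ixY_i}|^2\le1-2\P[Y_i=0]\P[Y_i=1](1-\cos2\pi x).
\]
Multiplying over $m<i\le s$ bounds the Fourier transform of $\sigma$ by $|\hat\sigma(\beta)|\le Ce^{-c\Sigma_s(\beta)}$. Also $|1-\hat K(\beta)|\le\min(2,2\pi t\|q\beta\|)$. Put $\tau=\sigma-K*\sigma$. Use Lemma \ref{lem:period} where $\|q\beta\|\ge(st)^{-1/2}$, and the bound on $1-\hat K$ elsewhere. This gives $\sup_\beta|\hat\tau(\beta)|\to0$.

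For large $n$, $\tau$ is supported in $[0,n]$, and $\|\tau\|_1\le2$. Split $\phi=\phi'+\phi''$ according to whether $\theta_j\le A$ or $\theta_j>A$, where $A\ge q\theta$. By Cauchy--Schwarz and Parseval,
\[
\|\phi*\tau\|_1\le\sqrt{2n}\,\|\phi'\|_2\sup|\hat\tau|+2\|\phi''\|_1\le\sqrt2An\sup|\hat\tau|+2\sum_{j\le n}\theta_j\I\{\theta_j>A\}.
\]
So $\|\phi*\tau\|_1=o(n)$ by \eqref{eq:UI}. Now apply Step 1 to $\phi*\sigma=\phi*\tau+\phi*K*\sigma$.

\medskip\noindent\textbf{Step 3: Averaging.} By Lemma \ref{lem:remove}, and since $\P[0<J\le m]\to0$, the left side of \eqref{eq:decondition} is
\begin{equation}\label{eq:twoterms}
\E[\eta F(\hat Y)\phi(J)]+q\theta\,\E[\eta F(\hat Y);\,J>0,\ q\mid J]+o(1).
\end{equation}
Let $Y'$ consist of the parts of $Y$ larger than $s$, let $J'=n-|Y'|=J+T_s$, and let $F'=F(Y'\cup(J'))\I\{J'>0\}$. On $\{J>0\}$ we have $|F(\hat Y)-F'|\le2T_s/r$, and $T_s/r\to0$ in probability. With \eqref{eq:dickman}, this shows that $F(\hat Y)\I\{J>0\}-F'\to0$ in probability.

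As $\phi(J)$ is uniformly integrable, the first term of \eqref{eq:twoterms} is $\E\big[F'\,\E[\eta\phi(J)\mid Y']\big]+o(1)$. The conditional expectation is uniformly integrable and equals $(\phi*\sigma)(J')$. It tends to zero in probability by Step 2 and Lemma \ref{lem:spread}, so the first term is $o(1)$.

With high probability $T_n\equiv T_s\equiv R\pmod q$. By independence, the second term is therefore $q\theta\,\E[\eta;\,T_s\equiv n]\,\E F'+o(1)$, which is the right side of \eqref{eq:decondition}.
\end{proof}

If $h_n>0$, then with positive probability $T_n=n$ and $Y_i=0$ for all $i>n$ not divisible by $q$. So $\rho_n(1)>0$, and by periodicity $\rho_n(1)$ is bounded below on $\{n:h_n>0\}$. For $\eta_n$ as in \eqref{eq:local}, the proposition with $r_n=n$ and $F=1$ gives
\begin{equation}\label{eq:norm}
n\P[T_n=n]=\theta a\rho_n(1)+o(1),\qquad\limsup_{n\to\infty}\big|\rho_n(\eta_n)/\rho_n(1)-1\big|\le\eps.
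\end{equation}
Now divide \eqref{eq:decondition} by $n\P[T_n=n]$ and let $\eps\to0$. We find that if $\Gamma_n(r_n)\to0$, then any local perturbation satisfies
\begin{equation}\label{eq:model}
\E_nF=a^{-1}\E[F(\hat Y);\,J>0]+o(1),
\end{equation}
uniformly over $F=O(1)$ with $\Lip F=O(1/r_n)$. This applies in particular to $\P^\theta_n$. For that structure we write $Z$ in place of $Y$, so that the $Z_i$ are Poisson with means $\theta/i$.

\subsection{Sufficiency}
\begin{lemma}\label{lem:poisson}
If $G$ maps partitions of all sizes to $[0,1]$ and $\Lip G\le1/r$, then
\[
|\E G(Y^*)-\E G(Z)|\le(1+\theta^{-1/2})\Delta_n(r).
\]
\end{lemma}
\begin{proof}
For $0\le t<1$, let $Z^t$ have independent Poisson counts with means $p_i=((1-t)\theta+t\theta_i)/i$, $i\le n$. Put $g_t(i)=\E[G(Z^t\cup(i))-G(Z^t)]$. Then $g_t(0)=0$, $|g_t|\le1$ and $\Lip g_t\le1/r$. Direct computation with Poisson probabilities gives
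\[
\frac d{dt}\E G(Z^t)=\sum_{i\le n}\frac{\theta_i-\theta}ig_t(i),\qquad\operatorname{Cov}\big(G(Z^t),Z^t_i\big)=p_ig_t(i).
\]
The variables $(Z_i^t-p_i)/\sqrt{p_i}$ are orthonormal, so Bessel's inequality gives $\sum_ip_ig_t(i)^2\le\operatorname{Var}G(Z^t)\le\frac14$. Hence $\sum_ig_t(i)^2/i\le1/(4\theta(1-t))$. The derivative is therefore at most $\big(1+(4\theta(1-t))^{-1/2}\big)\Delta_n(r)$ in absolute value. Integrate over $t$.
\end{proof}

Suppose $\Delta_n(r_n)\to0$. Then $\Gamma_n(r_n)\to0$, so \eqref{eq:model} holds. Given $F:\cP_n\to[0,1]$ with $\Lip F\le1/r_n$, and $\delta>0$, put
\[
G(\lambda)=F\big(\lambda\cup(n-|\lambda|)\big)\min\Big(1,\frac{n-|\lambda|}{\delta n}\Big)\quad\text{if }|\lambda|<n,
\]
and $G(\lambda)=0$ otherwise. Then $\Lip G\le(2+1/\delta)/r_n$. Boundedness of $d(Y,Y^*)$ and Lemma \ref{lem:poisson} give $\E G(Y)-\E G(Z)\to0$, uniformly in $F$. Moreover $\E G(Y)$ differs from $\E[F(\hat Y);J>0]$ by at most $\P[0<J<\delta n]$, and likewise for $Z$. Letting $\delta\to0$ and using \eqref{eq:dickman} and \eqref{eq:model}, we obtain $D_n(r_n)\to0$.

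\subsection{Necessity}
Suppose $D_n(r)\to0$, where $r=r_n$.

\medskip\noindent\textbf{Step 1: $\Gamma_n(r)\to0$.} Fix $\delta\in(0,\frac12)$, and take $\eta=\eta_n$ as in \eqref{eq:local}. Apply Proposition \ref{prop:decondition} at size $k$, with scale $k$ and $F=1$. Uniformly for $\delta n\le k\le n$, it gives
\begin{equation}\label{eq:llt}
n\E[\eta;\,T_n=k]=n\frac{\Pi_k}{\Pi_n}\E[\eta;\,T_k=k]=\theta a\rho_k(\eta)(k/n)^{\theta-1}+o(1).
\end{equation}
Let $f$ attain $\Gamma_n(r)$. Let $\chi$ equal $1$ up to $(1-2\delta)n$, equal $0$ from $(1-\delta)n$ on, and be linear in between. Put
\[
f_1(i)=f(i)\chi(i)(1-i/n)^{1-\theta},\qquad F(\lambda)=\frac1n\sum_j\lambda_jf_1(\lambda_j).
\]
Then $F=O_\delta(1)$ and $\Lip F=O_\delta(1/r)$. By Lemma \ref{lem:remove} and \eqref{eq:llt},
\[
n\E[\eta F(Y);\,T_n=n]=\E[\eta\theta_Jf_1(J)]+o(1)=\frac{\theta a}n\sum_{i\le n}\theta_if(i)\chi(i)\rho_{n-i}(\eta)+o(1).
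\]
The terms with $q\nmid i$ contribute $o(1)$, so $\rho_{n-i}$ may be replaced by $\rho_n$. Using \eqref{eq:norm} and letting $\eps\to0$, we get $\E_nF=\frac1n\sum_i\theta_if(i)\chi(i)+o(1)$. The same holds for $\E^\theta_nF$ with $\theta$ in place of $\theta_i$. By universality, $\frac1n\sum_i(\theta_i-\theta)f(i)\chi(i)\to0$. Removing $\chi$ changes this sum by at most $4\theta\delta+o(1)$, and $\delta$ is arbitrary.

\medskip\noindent\textbf{Step 2: $\Delta_n(r)\to0$.} Let $g$ attain $\Delta_n(r)$, and put $g_b(i)=g(i)\min(1,(2-i/b)_+)$. Since $|g(i)|\le i/r$, we have $\Lip g_b\le3/r$. For $b=\lceil\delta n\rceil$, the function $n(g(i)-g_b(i))/i$ is $O_\delta(1)$ with Lipschitz constant $O_\delta(1/r)$. By Step 1 and a diagonal argument, there are integers $b=o(n)$ with
\begin{equation}\label{eq:cut}
\Delta_n(r)=\sum_{i\le n}\frac{\theta_i-\theta}ig_b(i)+o(1).
\end{equation}
Put $v=\arcsin(g_b/2)$, so that $|v|\le|g|$ and $\Lip v\le2/r$. For $0\le z\le1$, let $F_z(\lambda)=\exp\big(\mathrm iz\sum_jv(\lambda_j)\big)$. Then $\Lip F_z\le2/r$, and \eqref{eq:model} applies by Step 1.

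The function $F_z$ depends only on the parts of size at most $2b$. Up to an event of vanishing probability, $\{J>0\}$ coincides with $\{J>2b\}$ and with $\{T_n-T_{2b}<n\}$. The last event is independent of $Y_1,\ldots,Y_{2b}$. Hence, uniformly in $z$,
\[
\E_nF_z=\E F_z(Y)+o(1)=\E F_z(Y^*)+o(1)=\exp\Big(\sum_{i\le n}\frac{\theta_i}i\big(e^{\mathrm izv(i)}-1\big)\Big)+o(1).
\]
The same holds for $\E^\theta_nF_z$ with $\theta$ in place of $\theta_i$. There the exponential has modulus at least $e^{-\theta/2}$, because $\sum v(i)^2/i\le1$. Universality thus gives $e^{\Psi_n(z)}\to1$ uniformly on $[0,1]$, where
\[
\Psi_n(z)=\sum_{i\le n}\frac{\theta_i-\theta}i\big(e^{\mathrm izv(i)}-1\big).
\]
As $\Psi_n$ is continuous and $\Psi_n(0)=0$, it follows that $\Psi_n(1)\to0$. The imaginary part of $\Psi_n(1)$ is half the sum in \eqref{eq:cut}. This proves Theorem \ref{thm:main}.\hfill\qedsymbol

\section{Arbitrary Combinatorial Structures}\label{sec:all}
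Let $\pi$ be the law of the infinite Poisson sequence $(Z_i)_{i\ge1}$. On sequences of counts, write $T_{b,m}=\sum_{b<i\le m}i\alpha_i$.

\begin{lemma}\label{lem:kakutani}
Condition \eqref{K} holds if and only if all $W_i$ are finite and the law of $(Y_i)_{i\ge1}$ is absolutely continuous with respect to $\pi$. It implies \eqref{R1}, \eqref{eq:UI} and $\sum_{i\le n}|\theta_i-\theta|=o(n)$.
\end{lemma}
\begin{proof}
Let $v_i=(\sqrt{w_i(\ell)})_{\ell\ge0}$, and let $v_i^\theta$ be the same vector for the Ewens weights. By the theorem of \citet{kakutani}, absolute continuity is equivalent to square summability of the $\ell^2$ distances between $v_i/\|v_i\|_2$ and $v_i^\theta/\|v_i^\theta\|_2$. Now $v_i^\theta\to(1,0,0,\ldots)$, and near that point normalisation is bi-Lipschitz on vectors with first coordinate $1$. So the condition is $\sum_i\|v_i-v_i^\theta\|_2^2<\infty$. This is \eqref{K}, because the Ewens weights with $\ell\ge2$ are summable.

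For the rest, put $\delta_i=|\sqrt{\theta_i}-\sqrt\theta|$. Then $\theta_i\le2\theta+2\delta_i^2$ and $|\theta_i-\theta|\le\delta_i^2+2\sqrt\theta\delta_i$, while $\sum_{i\le n}\delta_i^2=o(n)$ by Kronecker's lemma.
\end{proof}

\begin{lemma}\label{lem:tail}
The tail $\sigma$-field of the sequence $(T_{0,m})_{m\ge1}$ is trivial under $\pi$.
\end{lemma}
\begin{proof}
Almost surely, infinitely many pairs $(\alpha_{2j-1},\alpha_{2j})$ have sum $1$. Condition on which pairs in $(b,m]$ do, and on all other coordinates. Then $T_{b,m}$ is a constant plus a sum of independent Bernoulli variables with means in $[\frac13,\frac12]$, whose number tends to infinity with $m$. Such a sum is unimodal and its largest atom tends to zero. So the total variation distance between $T_{b,m}$ and $T_{b,m}+1$ tends to zero.

For a tail event $E$, the probability $\pi[E\mid\alpha_1,\ldots,\alpha_m]$ is a function of $T_{0,m}=T_{0,b}+T_{b,m}$. Letting $m\to\infty$ shows that $\pi[E\mid\alpha_1,\ldots,\alpha_b]$ is constant for each $b$. Hence $\pi[E]\in\{0,1\}$.
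\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We prove the implications in a cycle.

\medskip\noindent\textbf{Step 1: (d) implies (c).} The tilted structure is regular. By Lemmas \ref{lem:kakutani}, \ref{lem:spread} and \ref{lem:remove}, $\theta_J-\theta\I\{J>0\}\to0$ in mean. So Lemma \ref{lem:remove} gives \eqref{eq:model}, for both $\Q_n$ and $\P^\theta_n$, uniformly over \emph{all} $|F|\le1$.

Approximate the density of $(Y_i)$ with respect to $\pi$, to within $a\eps$ in $L^1(\pi)$, by a function $\eta\in[0,m]$ of the first $m$ coordinates. Then $a^{-1}\E[F(\hat Y);J>0]$ is within $\eps$ of
\[
a^{-1}\E\big[\eta(Z)F(\hat Z);\,|Z|<n\big]=\E^\theta_n[\eta F]+o(1).
\]
This gives \eqref{eq:local}.

\medskip\noindent\textbf{Step 2: (c) implies (b).} Here we follow Zhao's use of the Feller coupling. Let $n\ge k\ge2m$. The probability that some spacing of length at most $m$ ends after position $k$ is $O_m(1/k)$. Off this event, $(\alpha_1,\ldots,\alpha_m)$ agrees with a function of $\xi_1,\ldots,\xi_k$. For fixed $k$, with high probability there is a 1 at some position in $(k,b_n]$, and then $(\alpha_i)_{i>b_n}$ agrees with a function of $\xi_{k+1},\ldots,\xi_n$. Hence $\E^\theta_n[\eta_nF]-\E^\theta_n\eta_n\,\E^\theta_nF\to0$, uniformly over functions $F\in[0,1]$ of $(\alpha_i)_{i>b_n}$. With \eqref{eq:local}, this gives (b).

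\medskip\noindent\textbf{Step 3: (b) implies (a).} Given a scale, take $b_n=\sqrt{r_n}$ and couple the two partitions so that their parts above $b_n$ agree with high probability. On that event, $d$ is at most twice the total size of the remaining Ewens parts, which has mean $O(b_n)=o(r_n)$.

\medskip\noindent\textbf{Step 4: (a) implies \eqref{K} after a tilt.} Take the couplings of Proposition \ref{prop:zhao}(iii). Counts are differences of column lengths, so $\sum_i|\alpha_i(\lambda)-\alpha_i(\mu)|\le2d(\lambda,\mu)$. Thus the laws of $(\alpha_i)_{i\ge1}$ under $\Q_n$ are tight in the product topology. Let $\nu$ be a subsequential limit.

The pairs of sequences at $\ell^1$ distance at most $2M$ form a closed set. So for every $\eps>0$ there is a coupling of $\nu$ and $\pi$ in which, with probability at least $1-\eps$, only finitely many coordinates differ. Poisson laws have full support, so the finite modifications of the points of a $\pi$-null set form a $\pi$-null set. Hence $\nu\ll\pi$.

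The form of $\Q_n$ passes to the limit, in the sense that there are functions $\psi_m:\Z\to[0,\infty)$ with
\[
\nu(\alpha_1,\ldots,\alpha_m)=\psi_m(T_{0,m})\prod_{i\le m}w_i(\alpha_i).
\]
For $y\in\Z_{\ge0}^b$, write $w(y)=\prod_iw_i(y_i)$ and $|y|=\sum_iiy_i$. Under $\nu$, the conditional law of the first $b$ counts given $\alpha_{b+1},\ldots,\alpha_m$ is
\begin{equation}\label{eq:gibbs}
p_{b,m}(y)\ \propto\ w(y)\,\psi_m(|y|+T_{b,m}).
\end{equation}
By martingale convergence, it tends $\nu$-almost surely to the conditional law $p_b$ given $(\alpha_i)_{i>b}$, and $p_b(\alpha_1,\ldots,\alpha_b)>0$. So for $\nu$-almost every $\alpha$, the ratio $\psi_m(T_{0,m}+k)/\psi_m(T_{0,m})$ has a finite limit whenever some finite modification of $\alpha$ has positive weights and changes the total size by $k$.

Such modifications exist for $k=\pm1$. Indeed, let $I=\{i:w_i(1)=0\}$. The event that $\alpha_i\ne1$ for all $i\in I$ has full $\nu$-measure, hence positive $\pi$-measure, so $\sum_{i\in I}1/i<\infty$. By the second Borel--Cantelli lemma, $\pi$-almost surely some $i$ has $(\alpha_{i-1},\alpha_i,\alpha_{i+1})=(0,1,0)$ and $i\pm1\notin I$. The part $i$ can then be replaced by $i\pm1$.

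Thus, with positive $\pi$-probability, $\psi_m(T_{0,m})$ is eventually positive and both ratios for $k=\pm1$ converge. By Lemma \ref{lem:tail} this holds $\pi$-almost surely, and the limits are constants $x_\pm$. Conditioning $\pi$ on $(\alpha_1,\ldots,\alpha_b)=(k,0,\ldots,0)$ shows that, for all $b\ge1$ and $k\ge0$,
\[
\frac{\psi_m(T_{b,m}+k\pm1)}{\psi_m(T_{b,m}+k)}\longrightarrow x_\pm\qquad\pi\text{-almost surely}.
\]
Hence $x_+x_-=1$, so $x=x_+$ is positive, and \eqref{eq:gibbs} gives $p_b(y)=p_b(0)\,w(y)x^{|y|}$. As $p_b$ is a probability measure, the weights tilted by $x$ are summable in $\ell$, and $\nu$ is the law of their independent counts. Since $\nu\ll\pi$, Lemma \ref{lem:kakutani} gives \eqref{K}.

\medskip\noindent\textbf{Step 5: (a) and \eqref{K} imply \eqref{R2}.} By Lemma \ref{lem:kakutani}, we may use \eqref{eq:dickman}, Lemma \ref{lem:spread} and \eqref{eq:identity}. Call a part \textit{bad} if it is repeated or lies in $B=\{i:\theta_i>2\theta\}$, which has density zero. Put $\Theta'_j=u_j+\theta_j\I\{j\in B\}$.

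Fix $M$. Under $\P^\theta_n$, a vanishing fraction of the boxes lie in rows whose length is within $M$ of that of another row, because the Poisson--Dirichlet coordinates are distinct and sum to $1$. The same holds for rows with length within $M$ of $B$, by Lemmas \ref{lem:spread} and \ref{lem:remove} for the Ewens structure. So by Proposition \ref{prop:zhao}(iii), the expected fraction of boxes in bad parts tends to zero under $\Q_n$.

In \eqref{eq:identity} with $\Phi=1$, the terms with $\ell=1$ and $i\notin B$ sum to at most $2\theta$. We have just shown that the other terms form a vanishing fraction of the total. Hence
\begin{equation}\label{eq:bad}
\frac1{\Pi_n}\sum_{\ell\ge2\text{ or }i\in B}i\ell\,w_i(\ell)\,h^{(i)}_{n-i\ell}\longrightarrow0,
\end{equation}
where $h^{(i)}_k$ is the total weight of the partitions of $k$ with no part $i$.

Next apply \eqref{eq:identity} at size $k$ with $\Phi=\I\{\alpha_i=0\}$, keeping only the terms $\ell=1$. By Lemma \ref{lem:spread}, uniformly in $i$,
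\[
\frac{kh_k^{(i)}}{\Pi_k}\ge\E\big[\min(\theta_J,\theta);\,Y_J=0,\ J\ne i,\ Y_i=0\big]\ge\theta\,\P[T_k<k,\,Y_i=0]-o(1)\ge\frac{\theta a}{W_i}-o(1).
\]
So there are $c>0$ and $k_0$ with $h_k^{(i)}\ge cV_k/(k+1)$ for all $i$ and all $k\ge k_0$. Now \eqref{eq:bad} yields
\[
\sum_{k_0\le k<n}\frac{V_k}{(k+1)V_n}\Theta'_{n-k}\longrightarrow0.
\]
The term $k=k_0$ shows that $\Theta'_j=o(V_j)$, so the terms $k<k_0$ may be included. Since $\Theta_j\I\{\Theta_j>4\theta\}\le2\Theta'_j$, this proves \eqref{R2}.

\medskip
Finally, if $\theta>1$ and \eqref{K} holds, regular variation gives $\max_{k\le n}V_k/(k+1)=O(V_n/n)$. For $A\ge4\theta$, the sum in \eqref{R2} is then $O(n^{-1}\sum_{j\le n}\Theta'_j)=o(1)$.
\end{proof}

\begin{remark}\label{rem:spikes}
Condition \eqref{R2} cannot be deleted from either theorem. Let $\theta<p<1$, and take cycle weights $\theta_i=\theta+i^p$ at the powers of two and $\theta_i=\theta$ elsewhere. Then \eqref{K} holds, and $\Delta_n(r)\le\sum_j2^{j(p-1)}\min(1,2^j/r)\to0$ at every scale. But along the powers of two, the term $(i,\ell)=(n,1)$ in \eqref{eq:identity} with $\Phi=1$ is $\theta_n/\Pi_n\asymp n^{p-\theta}\to\infty$. So nearly all boxes lie in parts that are repeated or are powers of two, and even the Poisson--Dirichlet limit fails.
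\end{remark}

\section{Restricted Permutations}\label{sec:restricted}
If the cycle weights are bounded by $A$, then $u_k\le Ae^A$ and $\sum_{\ell\ge2}w_i(\ell)=O(i^{-2})$. So the structures in Corollary \ref{cor:restricted}, which have $\theta_i=\I\{i\in S\}$, are regular. Their discrepancy is governed by the short sums $E_s(j)=\sum_{j<i\le j+s}(\theta_i-\theta)$.

\begin{lemma}\label{lem:hurst}
Let $\theta_i$ be bounded, let $0\le H<1$, and put $\kappa=(2-H)/(2-2H)$. Suppose that there are $c,C>0$ and integers $1\le s_n\le(\log n)^{\kappa-1/2}$ such that, for large $N$ and $n$,
\begin{align}
\frac1N\sum_{N<j\le2N}E_s(j)^2&\le Cs^{2H}&&\text{for }1\le s\le N^{1/5},\label{eq:upper}\\
\frac1N\sum_{N<j\le2N}|E_{s_n}(j)|&\ge c(\log n)^{\kappa-1}&&\text{for }\sqrt n\le N\le n.\label{eq:lower}
\end{align}
Then $\Delta_n(r_n)\to0$ if and only if $r_n/(\log n)^\kappa\to\infty$.
\end{lemma}
\begin{proof}
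Write $L=\log n$. Suppose $r/L^\kappa\to\infty$, let $g\in\cG_n(r)$, and put $s=\lceil r/\sqrt L\,\rceil$. The indices $i\le2\sqrt r$ contribute $O(r^{-1/2})$ to the discrepancy. Cover the rest by dyadic blocks $(N,2N]\cap[1,n]$ with $N\ge\sqrt r$. On such a block, take $t=\min(s,\lfloor N^{1/5}\rfloor)$ and write
\[
\theta_i-\theta=\frac{E_t(i)}t+B_{i-1}-B_i,\qquad B_i=\frac1t\sum_{k=1}^tE_k(i).
\]
Apply Cauchy--Schwarz to the first term. Apply partial summation to the others, noting that $|g(i+1)/(i+1)-g(i)/i|\le2/(ri)$. By \eqref{eq:upper}, the block contributes
\[
O\Big(t^{H-1}\Big(\sum_{i\text{ in the block}}\frac{g(i)^2}i\Big)^{1/2}+\frac{t^H}r+\frac tN\Big).
\]
There are $O(L)$ blocks, and $t^{H-1}=O(s^{H-1}+N^{(H-1)/5})$. Hence
\[
\Delta_n(r)=O\big(s^{H-1}L^{1/2}+s^HL/r\big)+o(1)=O\big((L^\kappa/r)^{1-H}\big)+o(1)\longrightarrow0.
\]

Conversely, $\Delta_n(r)$ is nonincreasing in $r$, so it suffices to bound it below at $r=AL^\kappa$ for each fixed $A\ge1$. Put $s=s_n$ and
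\[
g(i)=\frac1{2r}\sum_{\sqrt n\le j\le n/2}\sgn(E_s(j))\,\I\{j<i\le j+s\}.
\]
Then $\Lip g\le1/r$ and $|g|\le1/(2\sqrt L)$, so $g\in\cG_n(r)$ for large $n$. By \eqref{eq:lower},
\[
\Delta_n(r)\ge\frac1{2r}\sum_{\sqrt n\le j\le n/2}\Big(\frac{|E_s(j)|}j+O\Big(\frac{s^2}{j^2}\Big)\Big)\ge\frac{c'}A-o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:restricted}]
By Theorem \ref{thm:main}, it suffices to check the hypotheses of Lemma \ref{lem:hurst}. For periodic $S$, take $H=0$ and $s_n=1$. In the other cases take $s_n=\lfloor(\log n)^{\kappa-1/2}\rfloor$, so that $s_n^H\asymp(\log n)^{\kappa-1}$.

For the squarefree numbers, take $H=\frac14$. \citet{hall} proved that $X^{-1}\sum_{j\le X}E_s(j)^2\sim c_1s^{1/2}$ when $s\to\infty$ with $s\le X^{2/9-\eps}$, which gives \eqref{eq:upper}. \citet[Corollary 1.3]{GMR} proved that $X^{-1}\sum_{j\le X}|E_s(j)|\sim c_2s^{1/4}$, with $c_2>0$, when $s\to\infty$ and $\log s/\log X\to0$. Subtracting the sum for $X=N$ from that for $X=2N$ gives \eqref{eq:lower}.

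For the random set, take $H=\frac12$. The averages of $E_s(j)^2$ and $|E_s(j)|$ over $N<j\le2N$ have means of order $s$ and $\sqrt s$. For $s\le N^{1/5}$ they depend on at most $2N$ independent indicators, each of which changes them by $O(s^2/N)$. By the bounded differences inequality, a deviation of fixed size has probability $O(\exp(-cN^{1/5}))$. The Borel--Cantelli lemma now gives \eqref{eq:upper} and \eqref{eq:lower} almost surely.
\end{proof}

\section{Conclusion}
For local perturbations of regular structures, the universality of all Lipschitz functionals at a given scale is decided by a linear test on the weights. For universality at every scale, which is Zhao's conclusion, the classification covers all structures, and regularity turns out to be necessary. We have not obtained an explicit criterion at a single scale for structures that are not regular. Remark \ref{rem:spikes} shows that the discrepancy alone cannot provide one.

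\end{document}
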